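\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Groups with many integral Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $S$ be an inverse closed set of non-identity elements of $G$. The Cayley graph $Cay(G,S)$ is integral if its adjacency matrix has only integer eigenvalues. For abelian groups the integral Cayley graphs were determined by Bridges and Mena. For symmetric groups the standard constructions give only $2^{|G|^{o(1)}}$ of them. We prove that the symmetric groups, the alternating groups and the classical simple groups of growing rank have $2^{|G|^{1-o(1)}}$ pairwise non-isomorphic connected integral Cayley graphs. The exponent $1$ is best possible. We also determine, for every finite group $H$, which Cayley graphs of $H$ are induced by an integral Cayley graph of some direct product $H\times K$: they are the graphs $Cay(H,S)$ such that $\sum_{s\in S}\chi(s)$ is an integer for every character $\chi$ of $H$.
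\end{abstract}
\maketitle

\section{\bf Introduction}
All groups in this paper are finite. A \emph{connection set} of a group $G$ is a subset $S=S^{-1}$ of $G\setminus\{1\}$, and the Cayley graph $Cay(G,S)$ joins $a,b\in G$ when $ab^{-1}\in S$. A graph is \emph{integral} if all its adjacency eigenvalues are integers, and we call $S$ integral if $Cay(G,S)$ is. Harary and Schwenk \cite{HS} asked for a description of the integral graphs, and Abdollahi and Vatandoost \cite{AV} asked the same for Cayley graphs; see \cite{LZ} for a survey. The counting form of the first question is studied in \cite{AABS,CW}.

For abelian groups the answer is known: $S$ is integral exactly when it contains, with each element $g$, all generators of $\langle g\rangle$ \cite{BM,AP}. The same criterion holds in any group if $S$ is a union of conjugacy classes \cite{GS,GLMR}. The groups in which every connection set is integral were found by Klotz and Sander \cite{KS} in the abelian case, and by Abdollahi and Jazaeri \cite{AJ} and Ahmady, Bell and Mohar \cite{ABM} in general. All of them have an abelian subgroup of index at most $2$.

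For groups far from abelian, integral Cayley graphs have appeared to be scarce. On the symmetric group $G=\Sym(N)$ the standard examples come from abelian subgroups, from unions of conjugacy classes and their intersections with subgroups \cite{GLMR}, and from special sets of transpositions \cite{AAE}. Each of these sources gives only $2^{|G|^{o(1)}}$ graphs, and we know of no earlier lower bound of the form $2^{|G|^{\delta}}$ with a fixed $\delta>0$. Our main result shows that these examples are a negligible part of the whole. Let $I(G)$ be the number of isomorphism classes of connected integral Cayley graphs of $G$.

\begin{thm}\label{main}
There is an absolute constant $c$ such that the following hold for all sufficiently large $N$ and $d$.
\begin{enumerate}
\item If $G$ is $\Alt(N)$ or $\Sym(N)$, then $\log_2 I(G)\geq |G|/N^{c\log N}$.
\item If $G$ is one of the simple groups $PSL_d(q)$, $PSU_d(q)$, $PSp_d(q)$, $P\Omega_d^{\epsilon}(q)$, with $q$ arbitrary, then $\log_2 I(G)\geq |G|^{1-c/\sqrt d}$.
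\end{enumerate}
\end{thm}

A group has fewer than $2^{|G|}$ connection sets, so $I(G)=2^{|G|^{1-o(1)}}$ as $N$ or $d$ tends to infinity. Our connection sets lie in a subgroup of index $|G|^{o(1)}$, and connected graphs are obtained by taking complements. The method does not cover simple groups of bounded rank.

The phenomenon is not special to simple groups. Let $t(H)$ be the least integer $t\geq2$ for which there is a chain of subgroups $1=H_0<H_1<\cdots<H_l=H$ with all indices $|H_j:H_{j-1}|$ at most $t$.

\begin{thm}\label{general}
There is an absolute constant $c$ such that, if $H$ is a group of order $n\geq2$ and $s\geq c\log_2(t(H)\log_2n)$, then $H\times A_4^s$ has at least $2^n$ integral connection sets.
\end{thm}

For example, the cyclic group of order $2^m$ has $2^m$ integral connection sets, while its product with a group of order $m^{O(1)}$ has at least $2^{2^m}$.

Theorem \ref{main} leaves little hope for a list of all integral Cayley graphs. There is nevertheless a simple criterion, valid in every group, once a direct factor may be added. Call a connection set $S$ of $H$ \emph{stably integral} if there are a group $K$ and an integral connection set $S'$ of $H\times K$ with $S'\cap H=S$. Put $\chi(S)=\sum_{s\in S}\chi(s)$.

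\begin{thm}\label{stable}
A connection set $S$ of a group $H$ is stably integral if and only if $\chi(S)\in\Z$ for every irreducible character $\chi$ of $H$. In that case $K$ can be chosen to be a direct product of an abelian group and copies of $A_4$.
\end{thm}

The sets with integer character sums were studied by Alperin and Peterson \cite{AP}. Their condition is necessary for the integrality of $Cay(H,S)$, and it is sufficient if $H$ is abelian or $S$ is normal, but not in general. Theorem \ref{stable} gives its exact meaning. A group is \emph{inverse semi-rational} \cite{CD} if, for each element $g$, every generator of $\langle g\rangle$ is conjugate to $g$ or to $g^{-1}$.

\begin{cor}\label{cor}
All connection sets of $H$ are stably integral if and only if $H$ is inverse semi-rational. Moreover, for any connection set $S$ of any group $H$ and all large $N$, there are an embedding $H\leq\Alt(N)$ and an integral connection set $S'$ of $\Alt(N)$ with $S'\cap H=S$.
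\end{cor}

The heart of the counting results is Theorem \ref{complete}. It gives exponentially many exact solutions of $\sum_{i=1}^L b_ib_i^*=\Gamma$ in the group ring, where the $b_i$ have coefficients $\pm1$ and $L$ is small. For a cyclic group and a scalar $\Gamma$ these are the periodic complementary sequences of \cite{BA}. We find approximate solutions by randomized rounding \cite{RT} and push the error down a chain of subgroups until it vanishes, in the spirit of iterative absorption in design theory \cite{GKLO}. To turn solutions into graphs we place different characters of a normal abelian subgroup on its different cosets. This device comes from the difference sets of McFarland \cite{Mc} and Dillon \cite{Di}.

We use the following notation. The cyclic group of order $m$ is $C_m$, the group $\Alt(4)$ is $A_4$, and $V_4$ is its normal subgroup of order $4$. For $X\subseteq G$ we put $\ul X=\sum_{g\in X}g$. For $x=\sum_g x(g)g\in\R[G]$ we put
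$$x^*=\sum_g x(g)g^{-1},\qquad x^\circ=x-x(1)1,\qquad |x|_\infty=\max_g|x(g)|,$$
and $|x|_{(k)}$ is the largest Euclidean norm of $k$ of the coefficients of $x$. The eigenvalues, the singular values and the operator norm $\|x\|$ are those of left multiplication by $x$ on $\mathbb{C}[G]$; matrices over $\R[G]$ are treated in the same way. Thus $\ul S$ is the adjacency operator of $Cay(G,S)$. A \emph{signing} of $X$ is an element with coefficients $\pm1$ on $X$ and $0$ elsewhere. We identify $\R[G\times K]$ with $\R[G]\otimes\R[K]$. All constants implied by $\ll$ and $O(\cdot)$ are absolute.

\section{\bf Preliminaries}
We use some elementary facts without comment. A rational eigenvalue of a graph is an integer. We have $|x|_{(k)}\leq\min\{\|x\|,\sqrt k\,|x|_\infty\}$ and $\|x^\circ\|\leq2\|x\|$. If $P\leq G$, then an element of $\R[P]$ has the same norm and the same set of eigenvalues in $P$ as in $G$. In particular, an integral connection set of $P$ is also one of $G$. The part of $x\in\R[G]$ supported on a coset $Pg$ has norm at most $\|x\|$, as one sees by compressing $xg^{-1}$ to $\mathbb{C}[P]$.

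\begin{lem}\label{iso}
If a group $G$ of order $n\geq2$ has at least $2^a$ integral connection sets, then $\log_2I(G)\geq a-O(n^{1/2}\log^{3/2}n)$.
\end{lem}
\begin{proof}
Put $b=\lfloor\sqrt{n\ln n}\rfloor+1$. Let $B_1\subseteq G$ have $b$ elements, and let $B_2$ consist of $b$ independent uniformly random elements. A given element lies outside $B_1B_2^{-1}$ with probability $(1-b/n)^b<1/n$. So there is a set $B$ with $|B|\leq2b$ and $BB^{-1}=G$.

If $\varphi$ is an isomorphism from $Cay(G,S)$ to a fixed graph, then $\varphi|_B$ determines $S$, because $xy^{-1}\in S$ if and only if $\varphi(x)$ and $\varphi(y)$ are adjacent. Hence an isomorphism class arises from at most $n^{2b}$ connection sets. Finally, the complement of a disconnected integral Cayley graph is a connected integral Cayley graph.
\end{proof}

\begin{lem}\label{signs}
Let $G_0$ be a normal subgroup of $G$ such that $G/G_0$ is an elementary abelian $3$-group, and let $X$ be a union of cosets of $G_0$. Let $F=F^*$ be a signing of $X$ with rational eigenvalues and $F\ul{G_0}=0$. Then $S=\{g\neq1 : F(g)=1\}$ is an integral connection set.
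\end{lem}
\begin{proof}
The non-zero eigenvalues of $\ul X$ are $|G_0|$ times character sums over an inverse closed subset of $G/G_0$, so they are integers. Also $F\ul X=\ul XF=0$. Hence $(F+\ul X)/2$, which is $\ul S$ or $\ul S+1$, has rational eigenvalues.
\end{proof}

\begin{lem}\label{singular}
Let $\beta_1,\beta_2,\beta_3$ be signings of three sets, possibly empty, which partition a group $G$. If all their singular values are integers, then $G\times C_2^2\times A_4$ has an integral connection set from which $\beta_1,\beta_2,\beta_3$ can be recovered.
\end{lem}
\begin{proof}
Let $\eps_1,\eps_2,\eps_3$ be distinct primitive idempotents of $\R[C_2^2]$. Then $\beta=\sum_j\beta_j\otimes4\eps_j$ is a signing of $G\times C_2^2$ with integer singular values.

Let $\eps\in\R[V_4]$ be the idempotent of a non-trivial character, and let $z\in A_4$ have order $3$. Then $\eps z\eps=0$. So $a=\beta\otimes4\eps z$ satisfies $a^2=0$, and it has integer singular values. Put $F=a+a^*$. We have $F^2=aa^*+a^*a$, and the two summands annihilate each other, so $F$ has integer eigenvalues. It is a signing of the complement of $G_0=G\times C_2^2\times V_4$, and $F\ul{G_0}=0$. Lemma \ref{signs} gives an integral connection set which determines $F$, and hence each $\beta_j$.
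\end{proof}

For a real random variable $Z$ we write $[Z]_p=(\E|Z|^p)^{1/p}$. We need two known moment inequalities.

\begin{prop}[see \cite{TJ} and Theorem 9.21 of \cite{OD}]\label{moments}
Let $p\geq2$ be an even integer.
\begin{enumerate}
\item If $X_1,\dots,X_J$ are independent random square matrices of mean zero with at most $2^p$ rows, then
$$\Big[\Big\|\sum_iX_i\Big\|\Big]_p\leq4\sqrt p\,\Big(\sum_i\big[\|X_i\|\big]_p^2\Big)^{1/2}.$$
\item If $Z$ is a polynomial of degree at most $2$ in independent uniform signs, then $[Z]_p\leq p\,[Z]_2$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (2) is Bonami's inequality. We recall the proof of (1). By symmetrization, the left side is at most $2[\|Y\|]_p$, where $Y=\sum\delta_iX_i$ and the $\delta_i$ are independent uniform signs. Expanding $\mathrm{tr}\,(YY^*)^{p/2}$ and using Khintchine's inequality, we get
$$\E_\delta\|Y\|^p\leq2^p\,\E_\delta\Big(\sum\delta_i\|X_i\|\Big)^p\leq2^pp^{p/2}\Big(\sum\|X_i\|^2\Big)^{p/2}.$$
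Now apply the triangle inequality in $L^{p/2}$.
\end{proof}

In the next four lemmas $H$ is a group of order $n\geq2$, $t=t(H)$, and $p$ is the least even integer with $p\geq\log_2n+1$. Note that if at most $n^2$ random variables satisfy $[Z_i]_p\leq b$, then $[\max_i|Z_i|]_p\leq4b$. Also, by Markov's inequality, a bounded number of estimates $[Z_i]_p\ll b_i$ yield one outcome in which $|Z_i|\ll b_i$ for all $i$.

\begin{lem}\label{random}
Let $x_1,\dots,x_J$ be random signings of fixed subsets of $H$ of size at most $m$, with all coefficients independent. Put $\bar x_i=\E x_i$ and suppose that $\|\bar x_i\|\leq a$ for all $i$. Then $[\|x_i\|]_{2p}\ll a+\sqrt{pm}$ and
$$\Big[\Big\|\Big(\sum_ix_ix_i^*-\sum_i\bar x_i\bar x_i^*\Big)^\circ\Big\|\Big]_p\ll\sqrt{pJ}\,(a^2+pm).$$
\end{lem}
\begin{proof}
The element $x_i-\bar x_i$ is a sum of at most $m$ independent terms of mean zero and norm at most $2$. So Proposition \ref{moments}(1) gives the first estimate. It follows that $[\|x_ix_i^*-\E x_ix_i^*\|]_p\ll a^2+pm$. Since $\E x_ix_i^*-\bar x_i\bar x_i^*$ is a scalar, a second application of Proposition \ref{moments}(1) gives the second estimate.
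\end{proof}

In the next three lemmas $T$ is an even integer such that
\begin{equation}\label{T}
T\geq c_0t^3p^2\quad\text{and}\quad T^8\leq n,
\end{equation}
where $c_0$ is a sufficiently large absolute constant. No implied constant depends on $c_0$. We first write a given element approximately, and then exactly, as a short sum of products of signings.

\begin{lem}\label{step}
Let $P\leq H$ have order $m$, and let $U\subseteq P$ have size $k\geq1$. Let $w\in\R[P]$ satisfy $\|w\|\leq T^6\sqrt{mk}$ and $|w|_{(k)}\leq T^6k$. Then there are signings $u_i$ of $P$ and $v_i$ of $U$, for $1\leq i\leq T^8$, such that
\begin{enumerate}
\item $w'=w-4\sum u_iv_i^*$ satisfies $\|w'\|\leq T^5\sqrt{mk}$ and $|w'|_\infty\leq T^5\sqrt k$;
\item $(\sum u_iu_i^*)^\circ$ and $(\sum v_iv_i^*)^\circ$ have norm at most $T^5m$;
\item $\|u_i\|,\|v_i\|\ll\sqrt{pm}$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
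Choose the $v_i$ independently and uniformly, and put
$$\Delta=\Big(\sum v_iv_i^*\Big)^\circ=\sum v_iv_i^*-T^8k.$$
Each coefficient of $wv_i$ is a sum of $k$ coefficients of $w$ with independent signs. The coefficient of $g$ in $w\Delta$ is
$$\sum_i\ \sum_{x,y\in U,\ x\neq y}v_i(x)v_i(y)\,w(gyx^{-1}),$$
and its second moment is at most $2T^8k|w|_{(k)}^2$. By Proposition \ref{moments} and Lemma \ref{random} we can therefore fix the $v_i$ so that, for all $i$,
$$\|v_i\|\ll\sqrt{pk},\quad|wv_i|_\infty\ll\sqrt p\,T^6k,\quad\|\Delta\|\ll p^{3/2}T^4k,\quad|w\Delta|_\infty\ll pT^{10}k^{3/2}.$$

Put $\bar u_i=wv_i/(4T^8k)$. Then $\|\bar u_i\|\ll\sqrt{pm}/T^2$ and $|\bar u_i|_\infty\ll\sqrt p/T^2$, so $|\bar u_i|_\infty\leq1$. Let $u_i$ be a random signing of $P$ with mean $\bar u_i$, all coefficients being independent. Then
$$w'=-\frac{w\Delta}{T^8k}-4\Xi,\qquad\text{where}\quad\Xi=\sum_i\sum_{x\in P}\big(u_i(x)-\bar u_i(x)\big)\,xv_i^*.$$
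The first term of $w'$ has norm $O(p^{3/2}T^2\sqrt{mk})$ and coefficients $O(pT^2\sqrt k)$. The element $\Xi$ is a sum of $T^8m$ independent terms of mean zero and norm $O(\sqrt{pk})$. Each of its coefficients is a sum of $T^8k$ independent terms of mean zero and absolute value at most $2$. Hence, by Proposition \ref{moments}(1) and Lemma \ref{random}, we can fix the $u_i$ so that (3) holds and
$$\|\Xi\|\ll pT^4\sqrt{mk},\qquad|\Xi|_\infty\ll T^4\sqrt{pk},$$
$$\Big\|\Big(\sum u_iu_i^*\Big)^\circ\Big\|\ll p^{3/2}T^4m+\sum\|\bar u_i\|^2\ll p^{3/2}T^4m.$$
Now (1) and (2) follow from \eqref{T}.
\end{proof}

Call a list of sets \emph{fourfold} if every set occurs in it a multiple of four times.

\begin{lem}\label{exact}
Let $D\leq P\leq H$, where $|P|=m$ and $|P:D|\leq t$. There is a fourfold list $(U_i)$ of at most $5pT^8$ subsets of $D$ with the following property. For every $w\in2\Z[P]$ with $\|w\|\leq T^6m/t$ there are signings $u_i$ of $P$ and $v_i$ of $U_i$ such that $\sum u_iv_i^*=w$, and such that $(\sum u_iu_i^*)^\circ$ and $(\sum v_iv_i^*)^\circ$ lie in $4\Z[P]$ and have norm $O(pT^5m)$.
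\end{lem}
\begin{proof}
Start with $k=|D|$ and replace $k$ by $k'=\lceil k/2\rceil$ until $1$ is reached. This gives at most $p$ values of $k$. For each of them fix a subset of $D$ of size $k$, the last one being $\{1\}$. Apply Lemma \ref{step} to these subsets in turn, each time replacing $w$ by $w'$ and listing every pair $(u_i,v_i)$ four times. The hypotheses hold at the first step because $\|w\|\leq T^6|D|$. They hold at each later step because
$$\|w'\|\leq T^5\sqrt{mk}\leq T^6\sqrt{mk'},\qquad|w'|_{(k')}\leq T^5\sqrt{kk'}\leq T^6k'.$$
These pairs contribute elements of $4\Z[P]$ of norm at most $4pT^5m$ to $(\sum u_iu_i^*)^\circ$ and to $(\sum v_iv_i^*)^\circ$.

We are left with $w''\in2\Z[P]$ such that $|w''|_\infty\leq T^5$ and $\|w''\|\leq T^5\sqrt m$. Add $T^5$ further pairs $(u_i,v_i)$ with $v_i=1$, as follows. Independently for each $x\in P$, choose $(u_i(x))_i$ uniformly among the sequences of $T^5$ signs with sum $w''(x)$. Such sequences exist because $T^5$ and $w''(x)$ are even. Then $\sum u_iv_i^*=w''$ for these pairs.

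For fixed $i$ the coefficients of $u_i$ are independent, and its mean $w''/T^5$ has norm at most $\sqrt m$. So $\E\|u_i\|^2\ll pm$ by Lemma \ref{random}, and some choice has $\sum\|u_i\|^2\ll pT^5m$. Finally, if $u$ is a signing of $P$ and $g\in P$, then $(uu^*)(g)=\sum_xu(gx)u(x)$ is a sum of $m$ signs with product $1$. It is therefore congruent to $m$ modulo $4$. As $4$ divides $T^5$, the last pairs also contribute elements of $4\Z[P]$.
\end{proof}

The next lemma is the descent along a chain of subgroups.

\begin{lem}\label{descent}
There is a fourfold list $(Z_i)$ of at most $5tp^2T^8$ subsets of $H$ with the following property. For every $r=r^*\in4\Z[H]$ with $r(1)=0$ and $\|r\|\leq T^6|H|/t^2$ there are signings $x_i$ of $Z_i$ such that $(\sum x_ix_i^*)^\circ=r$.
\end{lem}
\begin{proof}
Take a chain $1=H_0<\cdots<H_l=H$ with indices at most $t$, and note that $l\leq p$. Keeping $t$, $p$ and $T$ fixed, we prove the statement for $H_j$ by induction on $j$, with at most $5jtpT^8$ sets. For $j=0$ we have $r=0$, and the empty list will do.

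Let $j\geq1$, $P=H_{j-1}$ and $m=|P|$. Fix representatives $g$ of the cosets $Pg\neq P$ in $H_j$, and write
$$r=r_0+\sum_gr_gg,\qquad r_0,r_g\in4\Z[P].$$
Each of $r_0$ and $r_g$ has norm at most $\|r\|\leq T^6m/t$.

We first produce $r-r_0$ exactly, at the cost of an error supported on $P$. The subgroup $D=P\cap gPg^{-1}$ has index at most $t$ in $P$. Apply Lemma \ref{exact} to $D$ and $w=r_g/2$. Then $x_i=u_i+g^{-1}v_i$ is a signing of the disjoint union $P\cup g^{-1}U_i$, and
$$\sum x_ix_i^*=\tfrac12\big(r_gg+(r_gg)^*\big)+\sum u_iu_i^*+g^{-1}\Big(\sum v_iv_i^*\Big)g.$$
The last term is supported on $g^{-1}Dg\leq P$. Sum over $g$ and discard the coefficient of $1$. Since $r-r_0$ is self-adjoint, we obtain $r-r_0$ plus an element of $4\Z[P]$ of norm $O(tpT^5m)$.

Next we produce $r_0$ approximately. Apply Lemma \ref{step} with $U=P$ and $w=2r_0$, which is allowed because $t\geq2$. By parts (1) and (2) of that lemma,
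$$\Big\|\Big(\sum(u_i+v_i)(u_i+v_i)^*\Big)^\circ-r_0\Big\|\ll T^5m.$$
Let $y_i$ be a random signing of $P$ with mean $(u_i+v_i)/2$, all coefficients being independent. By part (3) and Lemma \ref{random}, some choice satisfies $\|(4\sum y_iy_i^*)^\circ-r_0\|\ll T^5m$. Add four copies of each $y_i$ to the signings $x_i$ chosen so far.

We have used at most $5tpT^8$ signings. Their supports form a fourfold list which does not depend on $r$. The remainder $r'=r-(\sum x_ix_i^*)^\circ$ is a self-adjoint element of $4\Z[P]$ with $r'(1)=0$ and $\|r'\|\ll tpT^5m$. By \eqref{T} we have $\|r'\|\leq T^6m/t^2$, so the induction hypothesis applies to $r'$.
\end{proof}

\begin{thm}\label{complete}
There is an absolute constant $c_1$ with the following property. Let $H$ be a group of order $n\geq2$, and let $L$ be a multiple of $8$ with $(t(H)\log_2n)^{c_1}\leq L\leq n$. Let $R=R^*\in8\Z[H]$ satisfy $R(1)=0$ and $\|R\|\leq100\sqrt L\,n$. Then at least $2^{Ln/16-1}$ sequences $(b_1,\dots,b_L)$ of signings of $H$ satisfy
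$$b_1b_1^*+\cdots+b_Lb_L^*=Ln+R.$$
\end{thm}
\begin{proof}
Let $T$ be the least even integer with $T^{10}\geq L$. We have $p\leq4\log_2n$ and $t\log_2n\geq2$. So, if $c_1$ is large, then $T^9\leq L$ and \eqref{T} holds. Let $Z_1,\dots,Z_M$ be the list of Lemma \ref{descent}. Then $4$ divides $M$, and $M\leq T^9/4\leq L/4$. Hence $J=(L-2M)/8$ is an integer and $J\geq L/16$.

Choose uniformly random signings $y_1,\dots,y_J$ of $H$. Split the list $(Z_i)$ into groups of four equal sets, and for each group choose one uniformly random signing $f_i$ of $H\setminus Z_i$, used for all four indices. All these choices are independent. Put
$$B=8\sum_{j=1}^Jy_jy_j^*+2\sum_{i=1}^Mf_if_i^*\in8\Z[H].$$
Lemma \ref{random} gives $\E\|B^\circ\|\ll p^{3/2}\sqrt L\,n$. So for at least half of the $2^{Jn}$ sequences $(y_j)$ we can choose the $f_i$ with $\|B^\circ\|\ll p^{3/2}T^5n$.

For such a choice, $r=(R-B^\circ)/2$ satisfies the hypotheses of Lemma \ref{descent}, by \eqref{T}. Let $x_i$ be the signings which that lemma provides. Take as $b_1,\dots,b_L$ eight copies of each $y_j$, followed by the $2M$ signings $x_i\pm f_i$ of $H$. Then $\sum b_ib_i^*=B+2\sum x_ix_i^*$. Away from the identity this equals $B^\circ+2r=R$, and its coefficient at the identity is $Ln$.
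\end{proof}

We need the right side of this equation to have square eigenvalues. A direct factor of order $8$ makes that possible.

\begin{lem}\label{squares}
Let $L\leq n$ be positive integers with $8\mid L$. There is $R\in8\Z[C_2^3]$ such that $R(1)=0$, $\|R\|\leq200\sqrt L\,n$, and all eigenvalues of $8Ln+R$ are squares of integers.
\end{lem}
\begin{proof}
Put $\nu=Ln/8$ and $x=\lfloor\sqrt\nu\rfloor$. By Lagrange's theorem $4(\nu-x^2)=a_1^2+\cdots+a_4^2$ for some integers $a_j$, and $a_j^2\leq8x$. Let $y_1,\dots,y_8$ be the numbers $x\pm a_j$. Then $\sum y_i^2=8\nu$ and $|y_i^2-\nu|\leq2x\sqrt{8x}+8x\leq14\nu^{3/4}$.

Let $\eps_1,\dots,\eps_8$ be the primitive idempotents of $\R[C_2^3]$. The element $\Gamma=\sum(8y_i)^2\eps_i$ lies in $8\Z[C_2^3]$, and $\Gamma(1)=64\nu=8Ln$. Put $R=\Gamma^\circ$. Then $\|R\|\leq64\cdot14\nu^{3/4}\leq200(Ln)^{3/4}\leq200\sqrt L\,n$.
\end{proof}

\begin{prop}\label{construction}
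There is an absolute constant $c_2$ with the following property. Let $H$ be a group of order $n\geq2$. Let a group $Q$ act on an elementary abelian group $V$, and suppose that
\begin{enumerate}
\item $V$ has a linear character $\lambda$ such that the groups $\langle\lambda^a\rangle$, $a\in Q$, are pairwise distinct;
\item $|Q|$ is a square, and it is odd or divisible by $8$;
\item $(t(H)\log_2n)^{c_2}\leq|Q|\leq n$.
\end{enumerate}
Let $K=(V\times V)\rtimes Q$, with the diagonal action. Then $H\times K\times A_4^4$ has at least $2^n$ integral connection sets.
\end{prop}
\begin{proof}
Put $V_0=\ker\lambda$ and
$$\eta=\ul{V_0\times V}-\ul{V\times V_0},\qquad\zeta=\ul{V\times V}-\ul{V_0\times V}-\ul{V\times V_0}+2\,\ul{V_0\times V_0}.$$
These are signings of two complementary subsets of $V\times V$. Let $\eps_\psi\in\mathbb{C}[V\times V]$ be the idempotent of a character $\psi$, and put $\Pi=\langle\lambda\rangle\times\langle\lambda\rangle$. Both $\eta$ and $\zeta$ are integer combinations of sums over subgroups containing $V_0\times V_0$. Hence
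$$\eta=\sum_{\psi\in\Pi}\eta_\psi\eps_\psi,\qquad\zeta=\sum_{\psi\in\Pi}\zeta_\psi\eps_\psi$$
with integers $\eta_\psi$ and $\zeta_\psi$. Moreover $\eta_1=0$, as the coefficients of $\eta$ sum to zero.

Let $1\neq a\in Q$. Since $\lambda$ has prime order, (1) gives $\Pi^a\cap\Pi=1$. So $\eps_\psi a\eps_\varphi=0$ for $\psi,\varphi\in\Pi$, unless $\psi=\varphi=1$. It follows that
\begin{equation}\label{orth}
\eta a\eta^*=0\quad(a\neq1),\qquad(\zeta\ul Q)(\zeta\ul Q)^*=|Q|\sum_{\psi\neq1}\zeta_\psi^2\eps_\psi+|Q|\zeta_1^2\eps_1\ul Q.
\end{equation}
As $|Q|$ is a square, $\zeta\ul Q$ has integer singular values. So does $\eta$.

By (2), one of $|Q|$ and $|Q|-1$ is divisible by $8$; call it $L$. Let $a_1,\dots,a_L$ be distinct elements of $Q$, and let $a_0$ be the remaining element if there is one. Put $H'=H\times C_2^3$, so that $t(H')\leq t(H)$. If $c_2$ is large, Theorem \ref{complete} applies to $H'$, $L$ and the element $R$ of Lemma \ref{squares}. It gives at least $2^{Ln/2-1}\geq2^n$ sequences $(b_i)$ of signings of $H'$ with $\sum b_ib_i^*=8Ln+R$. For each of them put
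$$\beta_1=\sum_{i=1}^Lb_i\otimes\eta a_i,\qquad\beta_2=\ul{H'}\otimes\zeta\ul Q,\qquad\beta_3=\ul{H'}\otimes\eta a_0,$$
with $\beta_3=0$ if $L=|Q|$. These are signings of sets which partition $H'\times K$. By \eqref{orth} we have $\beta_1\beta_1^*=(8Ln+R)\otimes\eta\eta^*$, so all three have integer singular values. Lemma \ref{singular} now gives $2^n$ distinct integral connection sets of $H\times K\times C_2^5\times A_4$, which is a subgroup of $H\times K\times A_4^4$.
\end{proof}

Our last lemma is needed only for Theorem \ref{stable}.

\begin{lem}\label{dilation}
Let $f=f^*\in\Z[H]$ satisfy $\chi(f)\in\Q$ for every irreducible character $\chi$ of $H$. Then there are a positive integer $m$ and a self-adjoint matrix $M=(M_{ij})_{0\leq i,j\leq s}$ over $\Q[H]$ such that
\begin{enumerate}
\item all eigenvalues of $M$ are rational;
\item $M_{00}=f$, and $M_{ii}=0$ for $i\geq1$;
\item for $i\neq j$, every coefficient of $mM_{ij}$ lies in $\Z[\frac12]\cap[-1,1]$.
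\end{enumerate}
\end{lem}
\begin{proof}
Put $n=|H|$ and $\Lambda=\Z[\frac1{2n}]$. We build two matrices $U$ and $W$ over $\Lambda[H]$, each with two columns, by appending a row $u$ to $U$ and a row $w$ to $W$ at each step. At the end we put $M=UW^*+WU^*$. The first pair of rows is $u=(1,0)$, $w=(f/2,0)$. Every later pair will satisfy $uw^*=0$, which gives (2). Each pair adds $u^*w$ to the $2\times2$ matrix $\Theta=U^*W$.

For $g\in H$ and $y\in\Lambda[H]$, the pair $u=(1,g)$, $w=(y,-yg)$ satisfies $uw^*=0$, and it adds $(y,-g^{-1}yg)$ to the diagonal of $\Theta$. Follow it by the pair of the same kind with $1$ and $-g^{-1}yg$ in place of $g$ and $y$. Together they add $(y-g^{-1}yg,0)$ to the diagonal. Do this for every $g\in H$, with $y=-f/(2n)$. The diagonal of $\Theta$ becomes $(z,0)$, where
$$z=\frac1{2n}\sum_{g\in H}g^{-1}fg.$$
This element is central and self-adjoint, and its eigenvalues $\chi(f)/(2\chi(1))$ are rational. Pairs of the forms $u=(1,0)$, $w=(0,y)$ and $u=(0,1)$, $w=(y,0)$ now clear the off-diagonal entries, so that $\Theta=\mathrm{diag}(z,0)$.

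Pairs with $w=0$ change $U^*U$ but neither $\Theta$ nor $W^*W$. Let $e_1,e_2$ be the unit row vectors and $e_{ab}$ the $2\times2$ matrix units. For $\alpha\in\Lambda$, $g\in H$ and $a,b\in\{1,2\}$, the row $u=\alpha(e_a\pm ge_b)$ adds
$$\alpha^2(e_{aa}+e_{bb})\pm\alpha^2(ge_{ab}+g^{-1}e_{ba})$$
to $U^*U$. Every positive element of $\Lambda$ is a sum of four squares in $\Lambda$. So such rows can cancel all coefficients of $U^*U$ other than those of $1$ on the diagonal. Rows $\alpha e_a$ then make $U^*U=\mu I$, for any large integer $\mu$. In the same way, pairs with $u=0$ make $W^*W=\mu I$.

The non-zero eigenvalues of $M=(U\;\,W)(W\;\,U)^*$ are eigenvalues of
$$(W\;\,U)^*(U\;\,W)=\begin{pmatrix}\Theta&\mu I\\ \mu I&\Theta\end{pmatrix},$$
that is, of $\Theta\pm\mu I$. This proves (1).

Finally, choose $m$ so that all coefficients of $mM$ lie in $\Z[\frac12]$. Replace each index $i\geq1$ by $4^k$ copies, and replace $M$ by $JMJ^*$. Here the column $0$ of $J$ is the unit vector at $0$, and the column $i\geq1$ has entries $2^{-k}$ at the copies of $i$ and $0$ elsewhere. Since $J^*J=I$, property (1) is kept, and so is (2). For large $k$ we also have (3).
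\end{proof}

\section{\bf Proofs of the main theorems}

{\noindent\bf Proof of Theorem \ref{general}.}
Let $k$ be the least even integer with $3^k\geq(t(H)\log_2n)^{c_2}$. For a suitable $c$ we have $s\geq2k+4$, so it is enough to treat $H\times A_4^{2k+4}$. Write $A_4^k=V\rtimes Q$, where $V=V_4^k$ and $Q=C_3^k$.

If $3^k>n$, then $V$ alone has $2^{4^k-1}\geq2^n$ connection sets, all of them integral. Otherwise, let $\lambda$ be a character of $V$ which is non-trivial on each factor $V_4$. It has order $2$ and its $Q$-conjugates are distinct, so Proposition \ref{construction} applies. Since $(V\times V)\rtimes Q$ embeds in $A_4^{2k}$, the theorem follows. \hfill$\Box$

\medskip
{\noindent\bf Proof of Theorem \ref{main}.}
In each case we find a group $H$ such that $G$ has at least $2^{|H|}$ integral connection sets, where $|H|\geq|G|/N^{O(\log N)}$ in (1) and $|H|\geq|G|^{1-O(1/\sqrt d)}$ in (2). For large $N$ and $d$ we then have $|H|\geq|G|^{2/3}$, and Lemma \ref{iso} gives $\log_2I(G)\geq|H|/2$, as required.

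(1) Let $c$ be the constant of Theorem \ref{general}, and put $s=\lceil3c\log_2N\rceil$ and $H=\Alt(N-4s)$. A chain of point stabilizers shows that $t(H)\leq N$, and $\log_2|H|\leq N^2$. By Theorem \ref{general}, the subgroup $H\times A_4^s$ of $\Alt(N)$ has at least $2^{|H|}$ integral connection sets. Also $|H|\geq|G|/(2N^{4s})$.

(2) Let $\tilde G\leq GL_d(\F)$ be the corresponding group $SL$, $SU$, $Sp$ or $\Omega$, where $\F$ is $\F_q$ or $\F_{q^2}$. As usual, $q$ is odd for orthogonal groups of odd dimension. For large $d$ we have $|G|\geq q^{d^2/3}$.

Let $r$ be the least positive multiple of $4$ with $r(r-1)/2\geq4c_2d$, so that $r\ll\sqrt d$. Let $V$ be the additive group of $r\times r$ matrices over $\F_q$. Let $Q$ be the group of upper unitriangular $r\times r$ matrices, acting on $V$ by left multiplication. Its order $q^{r(r-1)/2}$ satisfies condition (2) of Proposition \ref{construction}. Let $\ell$ be the characteristic, and put
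$$\lambda(x)=\exp\big(2\pi i\,\mathrm{Tr}_{\F_q/\F_\ell}(\mathrm{tr}\,x)/\ell\big)\qquad(x\in V).$$
Different matrices $a$ give different characters $x\mapsto\lambda(ax)$, and no two elements of $Q$ are proportional. So condition (1) holds too.

The group $K=(V\times V)\rtimes Q$ is isomorphic to the group of block matrices
$$\begin{pmatrix}a&x&y\\0&I&0\\0&0&I\end{pmatrix}\qquad(a\in Q,\ x,y\in V),$$
and $A_4^4$ is a group of even permutation matrices of size $16$. Thus $K_0=K\times A_4^4$ embeds in $SL_k(q)$, where $k=3r+16$, and each of its elements has the eigenvalue $1$.

For large $d$ write $\F^d=E\oplus E'$ with $\dim E=2k$. If there is a form, take $E$ to be non-degenerate and the sum of two totally singular subspaces of dimension $k$, and take $E'=E^\perp$. Then $\tilde G$ contains a copy of $SL_k(q)$ which acts on $E$ as the sum of the natural module and its dual, and trivially on $E'$. In the orthogonal case this copy lies in $\Omega$ because it is perfect.

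Let $H$ be the subgroup of $\tilde G$ which fixes $E$ pointwise and maps $E'$ to itself. Then $H\times K_0\leq\tilde G$. Every element of this subgroup has the eigenvalue $1$, so it contains no non-trivial scalar, and it embeds in $G$. There are at most $|\F|^{2kd}$ images of a basis of $E$, and at most $|\F|^{2kd}$ complements to $E$. Hence
$$|H|\geq|G|\,q^{-8kd}\geq|G|^{1-O(1/\sqrt d)}.$$
In particular $|H|\geq|Q|$ for large $d$, since $|Q|=q^{O(d)}$. Fixing the vectors of a basis one after another shows that $t(H)\leq q^{2d}$. Also $\log_2|H|\leq2d^2\log_2q\leq q^{2d}$. So $(t(H)\log_2|H|)^{c_2}\leq q^{4c_2d}\leq|Q|$, and condition (3) holds. By Proposition \ref{construction}, $G$ has at least $2^{|H|}$ integral connection sets. \hfill$\Box$

\medskip
{\noindent\bf Proof of Theorem \ref{stable}.}
Suppose that $S'$ is an integral connection set of $H\times K$ with $S'\cap H=S$. Take the tensor product of a representation affording $\chi$ with the regular representation of $K$. In it $\ul{S'}$ has integer eigenvalues and trace $|K|\chi(S)$. So the algebraic integer $\chi(S)$ is rational, and hence an integer.

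Conversely, suppose that every $\chi(S)$ is an integer. Apply Lemma \ref{dilation} to the signing $f=2\ul S-\ul H$ of $H$, and let $m$, $s$ and $M$ be as there. We shall realize $M$ inside a signing.

Write $A_4^s=V\rtimes C_3^s$, where $V=V_4^s$. Let $\eps\in\R[V]$ be the idempotent of a character which is non-trivial on each factor, so that $\eps a\eps=0$ for $1\neq a\in C_3^s$. Let $a_0=1$, and let $a_1,\dots,a_s$ be the standard generators of $C_3^s$. The elements $E_{ij}=a_i^{-1}\eps a_j$ multiply like matrix units, and $E_{ij}^*=E_{ji}$. Moreover $|V|E_{ij}$ is a signing of $Va_i^{-1}a_j$. For ordered pairs with $i\neq j$, these cosets are distinct and different from $V$.

Let $k$ be large and put $Y_0=C_m\times C_2^k\times C_2$. Consider a triple $\pi=(i,j,h)$ with $i<j$ and $h\in H$. By Lemma \ref{dilation}(3), the number $mM_{ij}(h)$ is the mean of the coefficients of some signing $\gamma$ of $C_2^k$. If $\sigma$ generates $C_2$, then
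$$1\otimes\gamma\otimes(1+\sigma)+(\ul{C_m}-1)\otimes\ul{C_2^k}\otimes(1-\sigma)$$
is a signing of $Y_0$. Its coefficients have mean $M_{ij}(h)$, and every character of $Y_0$ takes an integer value on it. Let $Y$ be the direct product of one copy $Y_\pi$ of $Y_0$ for each triple $\pi$. Let $\varphi_\pi$ be the signing of $Y$ obtained by pulling back the above signing along the projection $Y\to Y_\pi$.

Put $K=A_4^s\times Y$ and
$$F=|V|\Big(f\otimes E_{00}\otimes\ul Y+\sum_{\pi=(i,j,h)}\big(h\otimes E_{ij}\otimes\varphi_\pi+h^{-1}\otimes E_{ji}\otimes\varphi_\pi^*\big)\Big).$$
Then $F$ is a self-adjoint signing of a union of cosets of $G_0=H\times V\times Y$ in $H\times K$. We have $F\ul{G_0}=0$, because $\eps\ul V=0$. Also $F(h)=f(h)$ for $h\in H$.

To find the eigenvalues of $F$, apply a linear character $\psi$ of $Y$ to the last factor. The result has the form $|V||Y|\sum_{i,j}M^\psi_{ij}\otimes E_{ij}$, where $M^\psi$ is a self-adjoint matrix over $\Q[H]$. Since the $E_{ij}$ multiply like matrix units, its non-zero eigenvalues are eigenvalues of $|V||Y|M^\psi$. If $\psi=1$, then $M^\psi=M$. If $\psi\neq1$, then $\psi(\ul Y)=0$, and $\psi(\varphi_\pi)=0$ unless $\psi$ factors through the projection onto $Y_\pi$. This happens for at most one $\pi=(i,j,h)$. So $M^\psi$ is either zero or has just two non-zero entries, $\alpha h$ in position $(i,j)$ and $\alpha h^{-1}$ in position $(j,i)$, with $\alpha\in\Q$. In the latter case its eigenvalues lie in $\{0,\pm\alpha\}$.

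Thus $F$ has rational eigenvalues. By Lemma \ref{signs}, $S'=\{g\neq1:F(g)=1\}$ is an integral connection set of $H\times K$, and $S'\cap H=S$. \hfill$\Box$

\medskip
{\noindent\bf Proof of Corollary \ref{cor}.}
Every connection set is a disjoint union of sets $\{g,g^{-1}\}$, and characters take integer values on involutions. So, by Theorem \ref{stable}, all connection sets of $H$ are stably integral if and only if $\chi(g)+\chi(g^{-1})\in\Z$ for all $g$ and $\chi$. This condition characterizes the inverse semi-rational groups \cite[Theorem 1.3]{PD}.

For the second statement, embed $H$ in a symmetric group $P$. All characters of $P$ are integer valued, so $S$ is stably integral in $P$. Take an integral connection set $S'$ of some $P\times K$ with $S'\cap P=S$, and embed $P\times K$ in $\Alt(N)$. \hfill$\Box$

\end{document}
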